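\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\textbf{The sharp growth of the number of zeros of Abelian integrals for elliptic Hamiltonians of degree four}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, up to an explicit additive constant, the infinitesimal Hilbert 16th problem for the Hamiltonians $y^2+U(x)$ with $U$ of degree four. For perturbations of degree $n$, the maximal number of zeros of the Abelian integral on a period annulus is $5n/2+O(1)$. It is $7n/4+O(1)$ outside every asymmetric figure-eight loop and $3n/2+O(1)$ inside every saddle loop. Since the space of integrals has dimension $3n/2+O(1)$, in the first two cases the Chebyshev property fails by an amount linear in $n$.
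\end{abstract}

\section{Introduction and statement of the results}

How many limit cycles a planar polynomial vector field of given degree can have is the question raised in the second part of \emph{Hilbert's 16th problem} (see \cite{Ily}). Arnold \cite{Arn} proposed its linearization near Hamiltonian systems, known as the \emph{infinitesimal Hilbert 16th problem}. One is given a real polynomial $H$, a \emph{period annulus} $\mathcal P$, that is, a maximal continuous family of ovals $\gamma_h\subset\{H=h\}$, and a real polynomial 1-form $\omega$ with coefficients of degree at most $n$. The problem is to count the zeros of the \emph{Abelian integral}
\begin{equation}\label{abel}
 I(h)=\oint_{\gamma_h}\omega .
\end{equation}
If $I\not\equiv0$, its zeros, counted with multiplicities, bound the number of limit cycles of $dH+\varepsilon\omega=0$ that are born from a compact part of $\mathcal P$. Conversely, each change of sign of $I$ produces a limit cycle \cite{CL}. We write $Z(n;\mathcal P)$ for the largest number of zeros, with multiplicities, of a nonzero integral \eqref{abel}.

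Upper bounds valid for every $H$ are available (see \cite{BNY} and the recent preprint \cite{Pol}), but the true growth of $Z(n;\mathcal P)$ is known for few Hamiltonians. The model result is Petrov's theorem \cite{P86} for $H=y^2+x^3-x$: the integrals form a \emph{Chebyshev space}, meaning that the number of zeros is smaller than the dimension. Arnold \cite{Arn} asked whether, in such families, the number of zeros is at least never much larger than the dimension.

We consider the next family,
\[
 H(x,y)=y^2+U(x),\qquad \deg U=4 .
\]
If the leading coefficient of $U$ is positive, the phase portrait is a global center, a cuspidal loop or a figure-eight loop. If it is negative, a period annulus is bounded by a saddle loop or a two-saddle cycle. We call $U$ \emph{asymmetric} if its graph has no vertical axis of symmetry. In that case the integrals \eqref{abel} form a space of dimension
\[
 N(n)=n+\Bigl\lfloor\frac{n-1}2\Bigr\rfloor .
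\]
Let $Z(n)$ be the supremum of $Z(n;\mathcal P)$ over all $U$ of degree four and all their period annuli. Our main result is the following.

\begin{bigtheo}\label{A}
For every $n\geq1$,
\[
 5\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\leq Z(n)\leq 5\Bigl\lfloor\frac n2\Bigr\rfloor+12 .
\]
\end{bigtheo}

The lower bound is attained by global centers close to a cuspidal loop, the distance depending on $n$. The second result concerns one fixed Hamiltonian.

\begin{bigtheo}\label{B}
Suppose that $U$ is asymmetric and has three distinct real critical points, and let $n\geq1$.
\begin{enumerate}[$(a)$]
\item If $\mathcal P$ is the annulus outside the figure-eight loop, then $\frac74n-3\leq Z(n;\mathcal P)\leq\frac74n+14$.
\item If $\mathcal P$ is the annulus inside the saddle loop, then $\frac32n-2\leq Z(n;\mathcal P)\leq\frac32n+9$.
\end{enumerate}
\end{bigtheo}

By $(a)$, the excess of the number of zeros over the dimension is $n/4+O(1)$ for every asymmetric double well. So Arnold's question has a negative answer already for a single elliptic Hamiltonian. We do not claim that the additive constants are optimal, and we do not count simultaneous zeros on several annuli.

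These integrals have been studied by many authors (see the survey in \cite{CL}). Petrov \cite{P90} proved the Chebyshev property on each of the two annuli inside a figure-eight loop. For the whole family, Zhao and Zhang \cite{ZZ} obtained $Z(n)\leq7n+5$, and to our knowledge this was the best estimate for an asymmetric global center. Outside the figure-eight loop, Liu \cite{Liu} showed that there are at most $2n+3$ zeros. Gavrilov and Iliev \cite{GI} considered the related spaces $\mathcal A_k$ of dimension $3k+3$. They found the bounds $4k+4$ outside the figure-eight loop and $4k+3$ inside the saddle loop, which again correspond to $2n+O(1)$. Dumortier and Li \cite{DL} determined the sharp bounds for the three-dimensional space given by $\omega=(\alpha_0+\alpha_1x+\alpha_2x^2)y\,dx$, which in several cases is not Chebyshev. Together with Petrov's theorem, Theorem~\ref{B} gives the exact rate of growth on every annulus of an asymmetric $U$ with three distinct real critical points.

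Our upper bounds start, like those in \cite{P86,P90,Liu,GI}, from Petrov's use of the argument principle. The main new step, Proposition~\ref{main}, is a joint bound for the variation of the argument of \emph{different} branches of $I$ along disjoint real intervals. We obtain it by applying Rolle's theorem to the Betti coordinates of a normal function attached to $\omega$. The critical points of Betti coordinates were studied for sections of elliptic surfaces by Corvaja, Demeio, Masser and Zannier \cite{CDMZ} and by Ulmer and Urz\'ua \cite{UU}. We count them by the index method of \cite{UU}, adapted to a normal function that need not be algebraic. The lower bound in Theorem~\ref{A} uses expansions on both sides of a cuspidal loop, an idea that appears in the work of Han, Zang and Yang \cite{HZY}.

Section~\ref{S2} fixes the notation and collects the properties of the integrals that we need. Section~\ref{S3} contains Proposition~\ref{main}, two topological lemmas and the proofs of Theorems~\ref{A} and~\ref{B}. In Section~\ref{S4} we give two consequences. Two elementary tools are proved in the Appendix.

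\section{Elliptic integrals and winding numbers}\label{S2}

After an affine change of $x$ and the addition of a constant, $U=\pm V$ with
\[
 V(x)=x^4+ax^2+bx ,
\]
and $U$ is asymmetric if and only if $b\neq0$. We work with $H=y^2+V(x)$; the sign minus is reduced to this case at the end of the section.

Let $\Sigma\subset\C$ be the set of critical values of $V$. For $h\notin\Sigma$ the curve $X_h=\{H=h\}\subset\C^2$ is a torus with two punctures. A \emph{cycle} is an element of $H_1(X_h;\R)\cong\R^3$, transported continuously with $h$. Let $e$ be a small loop around one puncture. It is invariant under monodromy and spans the kernel of the intersection form. We call a cycle $c$ \emph{essential} if $c\notin\R e$, and we set
\[
 I_c(h)=\int_c\omega,\qquad J_c(h)=\int_c\frac{dx}{y},\qquad \rho(h)=I_e(h).
\]
The periods of a torus are independent over $\R$. Hence $J_e=0$, and $J_c$ never vanishes if $c$ is essential.

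The \emph{weight} of $x^iy^jdx$ is $i+2j+1$. Let $\Omega_m$ be the real span of the forms $x^iy^jdx$ with $j$ odd and weight at most $4m+3$. Terms with $dy$ can be integrated by parts, and $x^iy^jdx$ is exact on $X_h$ for even $j$. So every form of degree at most $n$ has the same integrals as a form in $\Omega_m$ with $m=\lfloor n/2\rfloor$. \emph{From now on $\omega\in\Omega_m$.} For the lower bounds we use the space
\[
 E_n=\operatorname{span}\{x^ky^{2j+1}dx:\ k=0,1,2,\ \ j\geq0,\ \ k+2j+1\leq n\},
\]
which has dimension $N(n)$.

\begin{lem}\label{basic}
The following assertions hold.
\begin{enumerate}[$(a)$]
\item For large $|h|$, $I_c$ is a convergent series $\sum_k c_kh^{k/4}$ in which $k$ does not exceed the largest weight in $\omega$. If $c$ is the real oval of a large level, only odd $k$ occur. Moreover $h^{1/4}J_c$ is holomorphic in $h^{-1/4}$ and tends to a period of $d\xi/\eta$ on $\eta^2+\xi^4=1$.
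\item $\rho$ is a real polynomial of degree at most $m$. If $b\neq0$, every such polynomial arises from some $\omega\in\Omega_m$.
\item If $\omega\in E_n$ and $I_c\equiv0$ for all $c$, then $\omega=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=h^{-1/4}$, $\xi=sx$ and $\eta=s^2y$. The curve becomes $\eta^2+\xi^4+as^2\xi^2+bs^3\xi=1$, which is smooth for small $s$, and $x^iy^jdx=s^{-(i+2j+1)}\xi^i\eta^jd\xi$. The symmetry $(s,\xi)\mapsto(-s,-\xi)$ shows that the integral of $\xi^i\eta^jd\xi$ over the real oval has the parity of $i$ as a function of $s$. This proves $(a)$.

Near a puncture, $y=\pm\sqrt{-1}\,x^2(1+ax^{-2}+bx^{-3}-hx^{-4})^{1/2}$. Taking residues we see that $\rho$ is a real polynomial, and $\deg\rho\leq m$ by $(a)$. The form $y\,dx$ gives a nonzero constant if $b\ne0$, and $xy^{2j-1}dx$ gives a polynomial of degree exactly $j$ for $1\leq j\leq m$. This proves $(b)$.

The generators of $E_n$ have distinct weights. So for $(c)$ it suffices to check that each one has a nonzero period on $\eta^2+\xi^4=1$. The cycle lying over the broken line from $\sqrt{-1}$ to $0$ to $1$ gives
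\[
 \pm2\bigl(1-(\sqrt{-1})^{k+1}\bigr)\int_0^1\xi^k(1-\xi^4)^{j+1/2}d\xi\neq0 .\qedhere
\]
\end{proof}

We use the following classical facts \cite{AGV}. Let $h_*\in\Sigma$ and $t=h-h_*$. Each nonzero branch of $I_c$ is bounded in sectors at $h_*$, and there it is asymptotic to $Ct^\alpha(\log t)^l$ with $C\neq0$ and $\alpha\geq0$. Suppose that $h_*$ comes from a single nondegenerate critical point, with vanishing cycle $\delta$. Then a counterclockwise turn around $h_*$ acts by the \emph{Picard--Lefschetz formula} $c\mapsto c+\langle c,\delta\rangle\delta$, where $\langle\,,\rangle$ is the intersection form with a suitable sign. The functions $I_\delta$ and $J_\delta$ are holomorphic at $h_*$, with $I_\delta(h_*)=0\neq J_\delta(h_*)$. So are $I_c-\frac{\langle c,\delta\rangle}{2\pi i}I_\delta\log t$ and $J_c-\frac{\langle c,\delta\rangle}{2\pi i}J_\delta\log t$.

\begin{defi}
For an oriented path $K$, we denote by $w(f;K)$ the increment of $\arg f$ along $K$, divided by $\pi$. Real intervals are oriented from left to right, and the zeros and poles of $f$ on them are bypassed by small semicircles in the upper half-plane. For an open interval we take the limit over compact subintervals, and $w(f;\emptyset)=0$.
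\end{defi}

For $f=I_c\not\equiv0$ and $K\subset\R\setminus\Sigma$ this limit exists and is finite, by the expansions above. If $f$ is real on $K$, then $-w(f;K)$ is its number of zeros in $K$.

An \emph{indented half-disc} is the set $\{|h|\leq R,\ \im h\geq0\}$ with finitely many open discs of radius $\epsilon$ and real centers removed. The symbol $o(1)$ refers to $\epsilon\to0$ followed by $R\to\infty$. Let the boundary be oriented counterclockwise. Then, uniformly in the arc $K$,
\begin{equation}\label{arcs}
 w(I_c;K)\leq
 \begin{cases}
 (m+\frac34)\theta+o(1)&\text{if $K$ is an arc of angle $\pi\theta$ of the large semicircle,}\\
 o(1)&\text{if $K$ is an arc of an indentation.}
 \end{cases}
\end{equation}

\begin{lem}\label{arg}
Let $f\not\equiv0$.
\begin{enumerate}[$(a)$]
\item If $f$ is holomorphic near an open interval $K$, and $\im f$ or $\re f$ has only $k$ distinct zeros in $K$, then $w(f;K)\leq k+1$.
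\item Suppose that $\Sigma\subset\R$, and that $f=I_c$ is holomorphic and real, or purely imaginary, on an open interval $L$ with endpoints in $\Sigma\cup\{\pm\infty\}$. Continue $f$ through the upper half-plane. Then the number of zeros of $f$ in $(\C\setminus\R)\cup L$ is at most
\[
 m+\tfrac34+\sum_Kw(f;K),
\]
where $K$ runs over the components of $\R\setminus(\Sigma\cup L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Between two zeros of $\im f$, the argument stays in an interval $(j\pi,(j+1)\pi)$. At such a zero $j$ increases by at most one, because bypassing a zero of $f$ lowers the argument. This gives $(a)$; for $\re f$ consider $if$. Part $(b)$ follows from the argument principle on an indented half-disc, \eqref{arcs} and the reflection principle.
\end{proof}

Suppose now that $V$ is a \emph{double well}, with minimal values $h_1<h_2$ and local maximum $h_s$. For a potential with three distinct real critical points, $h_1\neq h_2$ is equivalent to $b\neq0$. Put
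\[
 L_0=(-\infty,h_1),\quad L_1=(h_1,h_2),\quad L_2=(h_2,h_s),\quad L_3=(h_s,+\infty).
\]
Let $\delta_1$ and $\delta_2$ be the ovals that vanish at $h_1$ and $h_2$, and let $\gamma$ be the oval for $h\in L_3$, all oriented by the flow. For $h\in L_2$, let $\delta_s$ be the cycle over the segment joining the two middle roots of $V-h$. The cycles $\delta_1,\delta_2,\delta_s$ form a basis, and we orient $e$ so that $\delta_1-\delta_2=e$. For $r\in\R$ set
\[
 f_r=I_{\delta_1}-r\rho=I_{\delta_1-re}.
\]
Since $\langle\delta_1,\delta_2\rangle=0$, this function is holomorphic on $\C\setminus[h_s,+\infty)$ and real on $(-\infty,h_s)$. Likewise $I_{\delta_s}$ is holomorphic and purely imaginary on $(h_2,+\infty)$.

\begin{lem}\label{PL}
With a suitable orientation of $\delta_s$, and all functions continued through the upper half-plane, $I_\gamma=2f_{1/2}+I_{\delta_s}$ and
\[
\begin{array}{c|ccc}
 &L_0&L_1&L_2\\ \hline
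 \re I_{\delta_s}&-f_{1/2}&-\frac12f_1&0\\[2pt]
 \re I_\gamma&f_{1/2}&\frac32f_{1/3}&2f_{1/2}
\end{array}
\]
On $L_3$ we have $\re 2f_{1/2}=I_\gamma$ and $\im f_r=-\frac12\im I_{\delta_s}$. If $I_c\equiv0$ for $c=\gamma$, $c=\delta_s$ or $c=\delta_1-re$, then $I_c\equiv0$ for all $c$.
\end{lem}

\begin{proof}
Denote by the superscripts $\pm$ the continuation to the left through the upper or lower half-plane. The oval $\gamma$ lies over the segment joining the two real roots of $V-h$, and this segment passes between the two complex roots. When $h$ makes half a turn around $h_s$, the complex roots make a quarter of a turn and become real. Hence $\gamma^\pm=\delta_1+\delta_2\pm\delta_s$ on $L_2$, for one orientation of $\delta_s$.

Comparing with the Picard--Lefschetz formula, and using that $e$ is in the kernel, we get $\langle\delta_1,\delta_s\rangle=\langle\delta_2,\delta_s\rangle=1$. So a turn around $h_j$ sends $\delta_s$ to $\delta_s-\delta_j$. Therefore $\delta_s^+-\delta_s^-$ equals $-\delta_2$ on $L_1$ and $-\delta_1-\delta_2$ on $L_0$. By reflection, $2\re I_{\delta_s^+}=I_{\delta_s^+-\delta_s^-}$. This gives the first row of the table, and the other formulas follow from $I_\gamma=2f_{1/2}+I_{\delta_s}$.

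Finally, the cycles $c$ with $I_c\equiv0$ form a subspace invariant under monodromy. A turn around $h_s$ shows that it contains $\delta_s$. Turns around $h_1$ and $h_2$ then give $\delta_1$ and $\delta_2$.
\end{proof}

The Hamiltonian $y^2-V(x)$ has a period annulus only if $V$ has three distinct real critical points. The substitution $(y,h)\mapsto(iy,-h)$ turns its ovals into the cycles $\delta_s$ over $L_2$, and it multiplies each monomial of $\Omega_m$ by $\pm i$. Thus the case $U=-V$ amounts to counting the zeros of $I_{\delta_s}$ on $L_2$.

\section{Proof of the main results}\label{S3}

We call the pair $(V,\omega)$ \emph{generic} if $V$ has three distinct critical values and $\rho$ has degree $m$, with simple zeros that lie outside $\Sigma$. By Lemma~\ref{basic}$(b)$, generic pairs are dense.

Assume that $(V,\omega)$ is generic. Choose integer cycles $c_1,c_2$ with $\langle c_1,c_2\rangle=1$, and write $\mathbf I=(I_{c_1},I_{c_2})$, $\mathbf J=(J_{c_1},J_{c_2})$ and $[u,v]=u_1v_2-u_2v_1$. Consider the multivalued meromorphic function
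\[
 \Psi=[\mathbf I,\mathbf J]/\rho .
\]
Away from its poles there is a unique \emph{real} vector $\beta=(\beta_{c_1},\beta_{c_2})$ with $\Psi=[\beta,\mathbf J]$. Its entries are the \emph{Betti coordinates} of $\Psi$, and they are real analytic because
\begin{equation}\label{beta}
 \beta=2\re\bigl(\Psi\bar{\mathbf J}/[\bar{\mathbf J},\mathbf J]\bigr).
\end{equation}
Extend $c\mapsto\beta_c$ linearly by $\beta_e=1$. Since $[\mathbf I-\rho\beta,\mathbf J]=0$, there is a complex function $\lambda(h)$ such that
\begin{equation}\label{dec}
 I_c=\rho\beta_c+\lambda J_c\quad\text{for every cycle $c$.}
\end{equation}
Another choice of $c_1,c_2$ replaces $\mathbf J$ by $M\mathbf J$, $\Psi$ by $\Psi+[k,M\mathbf J]$ and $\beta$ by $M\beta+k$, where $M\in SL_2(\mathbb Z)$ and $k\in\mathbb Z^2$. So the set $P\subset\{\rho=0\}$ of poles of $\Psi$ is well defined. For the same reason, with $\partial=\partial/\partial h$, the function
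\[
 \kappa=[\partial\beta,\mathbf J]=\Psi'-[\beta,\mathbf J']
\]
is single-valued on $\C\setminus(\Sigma\cup P)$.

\begin{lem}\label{kappa}
We have $\partial\beta_c=\zeta\bar J_c$ for all $c$, where $\zeta=\kappa/[\bar{\mathbf J},\mathbf J]$. Either $\kappa\equiv0$, or $\kappa$ has at most $2m+2$ zeros.
\end{lem}

\begin{proof}
Applying $\bar\partial$ to $\Psi=[\beta,\mathbf J]$ gives $[\bar\partial\beta,\mathbf J]=0$. As $\beta$ is real, $[\partial\beta,\bar{\mathbf J}]=0$, and the first assertion follows. Then $\bar\partial\beta=\bar\zeta\mathbf J$, so that
\[
 \bar\partial\kappa=-[\bar\partial\beta,\mathbf J']=\chi\bar\kappa,\qquad
 \chi=-\frac{[\mathbf J,\mathbf J']}{[\mathbf J,\bar{\mathbf J}]}.
\]
With $\tau=J_{c_2}/J_{c_1}$ we have $|\chi|=|\tau'|/(2|\im\tau|)$, and $\tau$ takes its values in a half-plane. Apply the Schwarz--Pick lemma to the universal cover of a punctured disc. It shows that $|h-h_*|\,|\chi|\to0$ at each $h_*\in\Sigma\cup P$, and that $|h|\,|\chi|\to0$ at infinity.

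Suppose that $\kappa\not\equiv0$. We bound its winding numbers by Lemma~\ref{pseudo} of the Appendix, writing $t=h-h_*$.
\begin{itemize}
\item At $h_*\in P$ the pole of $\Psi$ is simple, so $\kappa=O(|t|^{-2})$. The winding number is at least $-2$.
\item At $h_*\in\Sigma$ we have $\Psi,\mathbf J=O(|\log t|)$ and $\Psi',\mathbf J'=O(|t|^{-1})$, while $|[\bar{\mathbf J},\mathbf J]|$ is bounded below. By \eqref{beta}, $\kappa=O(|t|^{-1}|\log t|^2)$. The winding number, being an integer, is at least $-1$.
\item At infinity, Lemma~\ref{basic}$(a)$ and $\deg\rho=m$ give $\Psi=O(|h|^{1/2})$, $\Psi'=O(|h|^{-1/2})$, $\beta=O(|h|^{3/4})$ and $\mathbf J'=O(|h|^{-5/4})$. So $\kappa=O(|h|^{-1/2})$, and the winding number on large circles is at most $-1$.
\end{itemize}
All zeros of $\kappa$ have positive index. Hence there are at most $-1+3+2m$ of them.
\end{proof}

The next result holds for arbitrary $V$ and $\omega\in\Omega_m$. The point is that the term $3m$ appears only once, however the cycles are chosen.

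\begin{prop}\label{main}
Let $K_1,\dots,K_s$ be pairwise disjoint open intervals in $\R\setminus\Sigma$. For each $j$, let $c_j$ be an essential cycle over $K_j$ with $I_{c_j}\not\equiv0$. Then
\[
 \sum_{j=1}^sw(I_{c_j};K_j)\leq3m+2+\tfrac52s .
\]
\end{prop}

\begin{proof}
It suffices to consider intervals with compact closure in $\R\setminus\Sigma$ whose endpoints are not zeros. Fix the indented paths that define the $w(I_{c_j};K_j)$. The increments along these paths depend continuously on $(V,\omega)$. For a nearby pair they do not exceed the corresponding numbers $w$, since the difference is twice the number of zeros in the small half-discs. So we may assume that $(V,\omega)$ is generic.

For real $h$, complex conjugation acts on the cycles, with $I_{\bar c}=\bar I_c$ and $J_{\bar c}=\bar J_c$. Conjugating \eqref{dec} for $\bar c$ and subtracting, we get $\rho(\beta_c-\beta_{\bar c})=(\bar\lambda-\lambda)J_c$ for all $c$. The left side is real and the $J_c$ span $\C$ over $\R$. Hence $\lambda$ is real and $\beta_c=\beta_{\bar c}$.

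By Lemma~\ref{kappa}, the derivative of $\beta_c$ along the real axis is $2\re(\zeta\bar J_c)$. It also equals the derivative of $\beta_{\bar c}$, which is $2\re(\zeta J_c)$. As this holds for all $c$, $\zeta$ is real. Thus, setting $\Phi=I_c/J_c$ for essential $c$,
\begin{equation}\label{rolle}
 \im\Phi=\rho\,\beta_c\im(1/J_c),\qquad \frac{d\beta_c}{dh}=2\zeta\re J_c .
\end{equation}

Fix $K=K_j$ and $c=c_j$. Let $p$, $q$ and $z$ be the numbers of points of $P$, of zeros of $\rho$ and of zeros of $\kappa$ in $K$, with $z=0$ if $\kappa\equiv0$. The functions $\re J_c$ and $i\im J_c$ are the periods over $(c\pm\bar c)/2$. So each of them vanishes either identically or nowhere on $K$, and therefore $w(J_c;K)\leq\frac12$. We claim that
\begin{equation}\label{claim}
 w(\Phi;K)\leq z+q+2 .
\end{equation}

If $\im\Phi\equiv0$, then $w(\Phi;K)\leq0$. Otherwise $\im J_c$ has no zeros, and $\beta_c$ does not vanish identically on any subinterval. If $\zeta\re J_c\equiv0$, then $\beta_c$ is locally constant, and $\im\Phi$ has at most $q$ zeros.

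In the remaining case $c,\bar c,e$ is a basis. By \eqref{rolle} and Rolle's theorem, $\beta_c$ has at most $z+p+1$ zeros in $K\setminus P$. Moreover $\im\Phi\neq0$ on $P\cap K$. Indeed, by \eqref{beta} the linear form $\rho\beta$ extends continuously to a point of $P$, and it is nonzero there because $[\mathbf I,\mathbf J]\neq0$. It vanishes on $e$ and takes equal values on $c$ and $\bar c$, so it does not vanish on $c$. Hence $\im\Phi$ has at most $(z+p+1)+(q-p)$ zeros in $K$.

In both cases Lemma~\ref{arg}$(a)$ gives \eqref{claim}. Thus $w(I_c;K)\leq z+q+\frac52$. We add these inequalities and use Lemma~\ref{kappa} and $\deg\rho=m$.
\end{proof}

When $\Sigma$ is not real, the integral is ramified in the upper half-plane. The following lemma takes the place of the argument principle.

\begin{lem}\label{cut}
Let $D$ be a closed Jordan domain with piecewise analytic boundary, and let $h_+$ be an interior point. Let $f=f_*+\frac{g}{2\pi i}\log(h-h_+)$, where $f_*$ and $g$ are holomorphic near $D$. Parametrize $\partial D$ counterclockwise by $\theta\in\R/\mathbb Z$. Let $\tilde f(\theta)$, $\theta\in\R$, be the continuation of a branch of $f$ along $\partial D$, and suppose that $\tilde f\neq0$ on $[-1,2]$. Then there is $\theta_0\in[0,1]$ such that
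\[
 w\bigl(\tilde f;[\theta_0-1,\theta_0+1]\bigr)\geq-2 .
\]
\end{lem}

\begin{proof}
By continuity and compactness, we may perturb $f_*$ and $g$ slightly. So we assume that the zeros of $g$ in $D$ are simple, lie in the interior, and are different from $h_+$ and from the zeros of $f_*$. Let $k$ be their number and put $\psi=f/g$.

The function $\im\psi$ is single-valued and tends to $+\infty$ at $h_+$. After adding to $f_*$ a small imaginary multiple of $g$, we may assume that $0$ is a regular value of $\im\psi$, also on $\partial D$, and that it is not taken at a corner. Then $\{\psi\in\R\cup\{\infty\}\}$ is a finite disjoint union of closed curves and of arcs with endpoints on $\partial D$. Choose a boundary point $\theta_0$ that lies on none of these arcs and is not separated from $h_+$ by any of them.

Follow $\psi$ along $T=[\theta_0-1,\theta_0]$ or $T=[\theta_0,\theta_0+1]$. Each arc $\alpha$ cuts off from $D$ a region that contains neither $h_+$ nor the point $\theta_0$. So the branch of $\psi$ on $T$ extends to $\alpha$, with the same values at both ends. Orient $\alpha$ so that $\psi$ increases along it. If $\alpha$ contains $k_\alpha$ poles and $z_\alpha$ zeros of this branch, then
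\[
 \sgn\psi(\text{end of }\alpha)-\sgn\psi(\text{start of }\alpha)=2(z_\alpha-k_\alpha)\geq-2k_\alpha .
\]

The set $\{\im\psi>0\}$ lies to the left of $\alpha$. Hence, along $\partial D$, the function $\im\psi$ increases at the end of $\alpha$ and decreases at its start. So the left side of the last formula is the signed number of times that $\arg\psi$ crosses $\pi\mathbb Z$ at these two points. All crossings on $T$ occur at endpoints of arcs, and therefore $w(\psi;T)\geq-2k-1$. Since $w(g;T)=2k$, we get $w(\tilde f;T)\geq-1$ for both choices of $T$.
\end{proof}

For a double well we need a second topological lemma. It compares the real zeros of several functions $f_r$ with their windings along \emph{disjoint} parts of $L_3$.

\begin{lem}\label{planar}
Let $V$ be a double well and let $(V,\omega)$ be generic. Let $M_1,\dots,M_s$ be disjoint open intervals in $(-\infty,h_s)$, and let $r_1,\dots,r_s$ be real numbers that take $d$ distinct values. Let $n_j$ be the number of distinct zeros of $f_{r_j}$ in $M_j$. Then there are pairwise disjoint, possibly empty, open intervals $K_j\subset L_3$ such that
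\[
 \sum_jn_j\leq dm+2s+1+\sum_jw(f_{r_j};K_j).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{PL}, the meromorphic function $u=I_{\delta_1}/\rho$ is not constant, and each $n_j$ is finite. Give \emph{mass} $1$ to each real zero of $\rho$ and mass $2$ to each zero in the upper half-plane. The total mass is $m$.

Take a half-disc $D$ indented at $h_s$ and at the zeros of $\rho$ and of the $f_{r_j}$ on $L_3$. Its boundary consists of the \emph{base} $[-R,h_s-\epsilon]$, which we may assume to contain all the zeros counted, and a complementary arc $B$. Choose $\varphi\in(0,\pi)$ so that the open rays $r_j+e^{\pm i\varphi}\R_{>0}$ contain no critical value of $u|_D$. Any two of these rays are disjoint or equal.

From each zero of $u-r_j$ in $M_j$, one of the two rays issuing from $r_j$ can be lifted by $u$ into $D$. Choose one such lift, and follow it until it reaches a pole of $u$ or first meets $B$. In the latter case we call it an \emph{exit}. Since $u$ is real on the base, a lift returns to the base only at a pole. The lifts are simple arcs, and they are disjoint except for their terminal poles. For a fixed value $r$, the number of lifts that end at a given pole is at most the mass of that pole.

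Suppose that at least two exits start in $M_j$. Let $D_j$ be the closed Jordan domain bounded by the first and the last of them, a segment of the base and an arc $B_j\subset B$. Otherwise put $D_j=B_j=\emptyset$. As the exits are disjoint cross-cuts of $D$, the sets $D_j$ are pairwise disjoint. A lift that starts outside $D_j$ does not meet $D_j$.

Apply the argument principle to $u-r_j$ on $D_j$, bypassing the zeros and poles on the base. The argument is constant on the two exits, and it decreases at the two corners on the base. Every other zero on the base contributes at most $-1$ to $w$, and every pole there contributes $1$. Hence the number of distinct zeros of $u-r_j$ on the base of $D_j$ is at most
\[
 2+(\text{mass of the poles of $u$ in $D_j$})+w(u-r_j;B_j).
\]
The other zeros of $u-r_j$ in $M_j$ have lifts that end at poles outside all the $D_i$, with at most one exception when $D_j=\emptyset$. A zero of $f_{r_j}$ that is not a zero of $u-r_j$ is a zero of $\rho$ that is not a pole of $u$. Consequently, for each value $r$,
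\begin{equation}\label{level}
 \sum_{r_j=r}n_j\leq(\text{mass of the zeros of $\rho$ outside $L_3$})+\sum_{r_j=r}\bigl(2+w(u-r;B_j)\bigr).
\end{equation}

Let $K_j$ be the interior of the convex hull of $B_j\cap L_3$. These intervals are pairwise disjoint. The part of $B_j$ over $K_j$ contributes $w(f_r;K_j)$ plus the number of zeros of $\rho$ in $K_j$. The rest of $B_j$ consists of circular arcs. By \eqref{arcs} and genericity, such an arc of angle $\pi\theta$ contributes at most
\begin{itemize}
\item $\frac34\theta+o(1)$ on the large semicircle,
\item $\theta+o(1)$ on an indentation at a zero of $\rho$,
\item $o(1)$ on any other indentation.
\end{itemize}
The $B_j$ are disjoint, so each zero of $\rho$ on $L_3$ contributes at most $1+o(1)$ to \eqref{level}. Summing over the $d$ values of $r$, we obtain the assertion with $\frac34+o(1)$ in place of $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
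\emph{The upper bound.} Let $m=\lfloor n/2\rfloor$, and let $Z$ be the number of zeros of a nonzero integral on a period annulus. If $\Sigma\subset\R$, the sum in Lemma~\ref{arg}$(b)$ has at most three terms. Proposition~\ref{main} then gives
\[
 Z\leq m+\tfrac34+3m+2+\tfrac{15}2<5m+12 .
\]
This covers the case $U=-V$ as well.

Otherwise $\Sigma=\{h_1,h_+,\bar h_+\}$ with $h_1$ real and $\im h_+>0$, and all critical points are nondegenerate. The ovals $\gamma$ vanish at $h_1$. So $f=I_\gamma$ is holomorphic and real along the whole real axis, and it has at least $Z+1$ real zeros, one of them being $h_1$. Let $\delta$ be the cycle that vanishes at $h_+$, and put $g=\langle\gamma,\delta\rangle I_\delta$. Then $f$ has the form required in Lemma~\ref{cut}. The functions $f\pm g$ are continuations of $f$, so they are nonzero integrals over essential cycles.

Let $D$ be a half-disc indented at $h_1$ and at the real zeros of $f$ and $f\pm g$. Let $\theta=0$ correspond to $-R$, and let $\theta_0$ be given by Lemma~\ref{cut}. The path $[\theta_0-1,\theta_0+1]$ covers $\partial D$ twice.

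On one of the two passages the branch is $f$. By \eqref{arcs}, it contributes at most $-(Z+1)+m+\frac34+o(1)$.

On the other, the branch is $f+g$ before the point $\theta_0$ and $f-g$ after it. The points $h_1$ and $\theta_0$ divide the diameter into at most three intervals. By Proposition~\ref{main} and \eqref{arcs}, this passage contributes at most $3m+2+\frac{15}2+m+\frac34+o(1)$.

Adding up, $-2\leq-Z+5m+10+o(1)$. Hence $Z\leq5m+12$.

\smallskip
\emph{The lower bound.} Since $Z(n)$ is nondecreasing, we may take $n=2m+1$, so that $N(n)=3m+1$. Consider $V=x^4-6x^2+bx$. For $b=8$ we have $V'=4(x-1)^2(x+2)$. There is a minimum at the level $-24$ and a cusp at the level $3$. For $b$ slightly smaller than $8$, $V$ is a double well in which $h_2$ and $h_s$ are close to $3$. The relations of Lemma~\ref{PL} pass to the limit $b=8$ for $h\neq3$.

Let $b=8$ and $t=h-3$. The cycles $\delta_2$ and $\delta_s$ span the plane $W$ of cycles that vanish at the cusp. This plane is complementary to $e$, and the monodromy around $t=0$ acts on it with eigenvalues $e^{\pm\pi i/3}$. Take a local coordinate $\xi$ with $V-3=\xi^3$. By quasi-homogeneity, the integral of $\xi^iy^jd\xi$ over $c\in W$ is a constant times $t^{(i+1)/3+j/2}$. The constant is zero if $i\equiv2\pmod3$, because the form is then exact. As $\gamma-e=2\delta_2+\delta_s\in W$, for small $t>0$ we get
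\begin{equation}\label{right}
 I_\gamma=\rho_0+\sum_{k\geq1}\bigl(A_kt^{k-1/6}+\rho_kt^k+B_kt^{k+1/6}\bigr).
\end{equation}
Here $\rho=\sum\rho_kt^k$ and all the coefficients are real. For $t<0$, Lemma~\ref{PL} gives $I_{\delta_1}=\rho+\frac23\re(I_\gamma-\rho)$. Substituting $t=|t|e^{\pi i}$, we obtain
\begin{equation}\label{left}
 I_{\delta_1}=\rho_0+\sum_{k\geq1}(-1)^k\Bigl(\frac{A_k}{\sqrt3}|t|^{k-1/6}+\rho_k|t|^k+\frac{B_k}{\sqrt3}|t|^{k+1/6}\Bigr).
\end{equation}

We claim that the map $\omega\mapsto(\rho_0,A_1,\rho_1,B_1,\dots,A_m,\rho_m,B_m)$ is an isomorphism from $E_n$ onto $\R^{3m+1}$. Let $\omega$ be in its kernel. Then $\rho\equiv0$, since $\deg\rho\leq m$. Also $I_c=O(|t|^{m+5/6})$ for all $c\in W$, because $\gamma-e$ and its image under the monodromy span $W$.

Consider the Wronskian of $I_{\delta_2}$ and $I_{\delta_s}$. As $\rho\equiv0$, the monodromy acts on these two functions by matrices of determinant one, so the Wronskian is single-valued. It grows at most logarithmically at $-24$. It is $O(|t|^{2m+2/3})$ at $t=0$ and $O(|h|^{2m+1/2})$ at infinity. It is therefore a polynomial of degree at most $2m$ with a zero of order at least $2m+1$, and so it vanishes identically.

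Thus the complex cycles $c$ modulo $e$ with $I_c\equiv0$ form a nonzero invariant subspace. The only line invariant under the monodromy at $-24$ is spanned by the real cycle $\delta_1$, and it is not invariant under the monodromy at $3$. Hence all the $I_c$ vanish, and $\omega=0$ by Lemma~\ref{basic}$(c)$. This proves the claim.

Let $\omega_0,\dots,\omega_{3m}$ be the basis of $E_n$ that corresponds to the standard basis of $\R^{3m+1}$. We apply Lemma~\ref{signs} of the Appendix to the functions given by \eqref{right} for $t>0$ and by \eqref{left} for $t<0$. It provides a form $\omega\in E_n$ and points $0<t_0<\dots<t_{3m}$ at which $I_\gamma$ has alternating signs. It also gives, by \eqref{left}, that $I_{\delta_1}$ has alternating signs at $-t_{3k-2},-t_{3k-1},-t_{3k}$ for each $k=1,\dots,m$. Altogether there are $3m+2m$ changes of sign.

Finally, let $b$ be slightly larger than $8$. Then $V$ has a single real critical point, and all the levels $3\pm t_i$ belong to the annulus of a global center. These are regular levels for $b=8$, so the signs persist. Therefore $Z(n)\geq5m$.
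\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
\emph{The upper bounds.} Let $m=\lfloor n/2\rfloor$. We bound the number of zeros in $(\C\setminus\R)\cup L_3$ in case $(a)$, and in $(\C\setminus\R)\cup L_2$ in case $(b)$. By Hurwitz's theorem we may assume that $(V,\omega)$ is generic.

For $(a)$, put $X=\sum_{j=0}^2w(I_\gamma;L_j)$. By Lemma~\ref{PL}, $\re I_\gamma$ is a nonzero multiple of $f_{r_j}$ on $L_j$, where $(r_0,r_1,r_2)=(\frac12,\frac13,\frac12)$. We apply Lemma~\ref{arg}$(a)$, and then Lemma~\ref{planar} with $s=3$ and $d=2$. This gives disjoint intervals $K_j\subset L_3$ with
\[
 X\leq2m+10+\sum_{j=0}^2w(f_{r_j};K_j).
\]
On the other hand, Proposition~\ref{main} for the six intervals $L_j$, $K_j$ gives
\[
 X+\sum_{j=0}^2w(f_{r_j};K_j)\leq3m+17 .
\]
Hence $2X\leq5m+27$. By Lemma~\ref{arg}$(b)$, the number of zeros is at most $m+\frac34+X\leq\frac72m+\frac{57}4$. Being an integer, it is at most $\frac72m+14$.

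For $(b)$, let $Y$ be the number of zeros of $I_{\delta_s}$ on $L_3$. By Lemma~\ref{PL}, $\re I_{\delta_s}$ is a nonzero multiple of $f_{1/2}$ on $L_0$ and of $f_1$ on $L_1$. Lemma~\ref{arg}$(a)$ and Lemma~\ref{planar} with $s=d=2$ give
\[
 w(I_{\delta_s};L_0)+w(I_{\delta_s};L_1)\leq2m+7+w(f_{1/2};K_0)+w(f_1;K_1).
\]
On $L_3$ the zeros of $\im f_r$ are those of $I_{\delta_s}$. As $K_0$ and $K_1$ are disjoint, the last two terms add up to at most $Y+2$. By Lemma~\ref{arg}$(b)$ with $L=(h_2,+\infty)$, the function $I_{\delta_s}$ has at most $3m+9+Y$ zeros in $\C\setminus(-\infty,h_2]$. So at most $3m+9$ of them lie outside $L_3$.

\smallskip
\emph{The lower bounds.} Write $N=N(n)$. By Lemmas~\ref{basic}$(c)$ and~\ref{PL}, the maps $\omega\mapsto I_\gamma$ and $\omega\mapsto I_{\delta_s}$ are injective on $E_n$. In case $(b)$ we can therefore prescribe $N-1\geq\frac32n-2$ zeros.

In case $(a)$, Lemma~\ref{basic}$(a)$ shows that $E_n$ has a basis whose integrals over $\gamma$ are asymptotic to
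\[
 h^{k_0/4},\dots,h^{k_{N-1}/4},\qquad k_0>k_1>\dots>k_{N-1},\quad\text{all $k_i$ odd.}
\]
If $n=2m+1$, then $N=3m+1$ and $k_0\leq4m+3$. If $n=2m$, then $N=3m-1$ and $k_0\leq4m-1$. In both cases $k_{N-1}\leq k_0-2(N-1)\leq3-2m$.

Let $\omega$ be the last element of this basis. We show that its integral $I_\gamma$ changes sign at least $\frac m2-1$ times on $L_3$. On $L_0$ we have $2f_{1/2}=I_{\gamma^+}+I_{\gamma^-}$ by Lemma~\ref{PL}. Hence $f_{1/2}=O(|h|^{(3-2m)/4})$ at infinity in the whole of $\C\setminus[h_s,+\infty)$. Let $p$ be a polynomial of degree less than $(2m-5)/4$. The function
\[
 p(h)f_{1/2}(h)(h_s-h)^{-1/2}
\]
is holomorphic in this domain, is integrable at $h_s$, and decays faster than $|h|^{-1-\sigma}$ for some $\sigma>0$. By Lemma~\ref{PL}, its jump across $L_3$ is $ip(h)I_\gamma(h)(h-h_s)^{-1/2}$. Cauchy's theorem gives
\[
 \int_{h_s}^{+\infty}\frac{p(h)I_\gamma(h)}{\sqrt{h-h_s}}\,dh=0 .
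\]
If $I_\gamma$ had fewer than $(2m-5)/4$ changes of sign, we could choose $p\neq0$ with $pI_\gamma\geq0$, a contradiction. The number of changes of sign is an integer, so it is at least $\frac m2-1$.

Now apply Lemma~\ref{signs} to the basis, with $t=1/h$. An arbitrarily small perturbation of $\omega$ keeps these changes of sign and creates $N-1$ more near infinity. The total is at least $N+\frac m2-2\geq\frac74n-3$.
\end{proof}

\section{Applications}\label{S4}

\begin{ex}
Consider the perturbed asymmetric Duffing oscillator
\[
 \dot x=y+\varepsilon P(x,y),\qquad \dot y=\mu+x-x^3+\varepsilon Q(x,y),\qquad 0<|\mu|<\tfrac{2}{3\sqrt3},
\]
with $P$ and $Q$ of degree at most $n$. The zeros constructed for Theorem~\ref{B}$(a)$ are changes of sign. So for each $\mu$ there are $P$ and $Q$ such that, for small $\varepsilon\neq0$, at least $\frac74n-3$ limit cycles surround the three equilibria. Whenever the Abelian integral is not identically zero, at most $\frac74n+14$ limit cycles are born from a compact part of the exterior annulus.
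\end{ex}

\begin{ex}
The space $\mathcal A_k$ of Gavrilov and Iliev \cite{GI} consists of the functions
\[
 \sum_{l=0}^2p_l(h)\oint_{\gamma_h}x^ly\,dx,\qquad \deg p_l\leq k .
\]
These are integrals of forms in $\Omega_{k+1}$, and our upper bounds were proved for all of $\Omega_m$. So a nonzero element of $\mathcal A_k$ has at most $\frac72k+\frac{35}2$ zeros outside the figure-eight loop and at most $3k+12$ inside the saddle loop. For large $k$ this improves the bounds $4k+4$ and $4k+3$ of \cite{GI}. In particular, in the saddle-loop case the number of zeros exceeds $\dim\mathcal A_k-1$ by at most $10$.
\end{ex}

\section{Appendix}

\subsection{Zeros of pseudo-analytic functions}

The following facts belong to the theory of Carleman, Bers and Vekua. We include the short proof.

\begin{lem}\label{pseudo}
Let $\kappa\not\equiv0$ and $\chi$ be real analytic functions on the complement of a finite subset of $\C$, with $\bar\partial\kappa=\chi\bar\kappa$. Then the zeros of $\kappa$ are isolated and have positive index. Moreover, on circles free of zeros the following holds.
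\begin{enumerate}[$(a)$]
\item If $|t|\,|\chi|\to0$ and $\kappa=O(|t|^{-\alpha})$ as $t=h-h_*\to0$, then the winding number of $\kappa$ on small circles around $h_*$ is at least $-\alpha$.
\item If $|h|\,|\chi|\to0$ and $\kappa=O(|h|^{-\alpha})$ as $h\to\infty$, then the winding number of $\kappa$ on large circles is at most $-\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
At a zero $h_0$, the lowest homogeneous part of the Taylor series of $\kappa$ is annihilated by $\bar\partial$. So it equals $C(h-h_0)^d$ with $C\neq0$ and $d\geq1$. This proves the first assertion.

Write $t=re^{i\theta}$. Let $M(r)$ be the mean of $\log|\kappa|$ on $|t|=r$, and let $\nu(r)$ be the winding number. Then $M$ is continuous and $\nu$ is nondecreasing. Since $2\bar t\,\bar\partial=r\partial_r+i\partial_\theta$, we have
\[
 r\partial_r\log|\kappa|-\partial_\theta\arg\kappa=2\re\bigl(\bar t\chi\bar\kappa/\kappa\bigr).
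\]
Hence $rM'(r)=\nu(r)+o(1)$. If $\nu(r_1)<-\alpha$ for some small $r_1$, integration gives $M(r)\geq(-\nu(r_1)+o(1))\log(1/r)$ as $r\to0$. This contradicts $\kappa=O(r^{-\alpha})$ and proves $(a)$. The proof of $(b)$ is the same, with $r\to\infty$.
\end{proof}

\subsection{Prescribing signs}

\begin{lem}\label{signs}
Let $F_0,\dots,F_k$ be real functions such that $F_i(\pm t)=c_i^\pm t^{\alpha_i}(1+o(1))$ as $t\to0^+$, where $c_i^\pm\neq0$ and $\alpha_0<\dots<\alpha_k$. Then there are arbitrarily small numbers $\epsilon_0,\dots,\epsilon_{k-1}>0$ and $0<t_0<\dots<t_k$ such that, with $\epsilon_k=1$, the function
\[
 \sum_{i=0}^k(-1)^{k-i}\epsilon_iF_i
\]
has the sign of $(-1)^{k-i}c_i^\pm$ at $\pm t_i$. The same holds for functions defined only for $t>0$.
\end{lem}

\begin{proof}
We add the terms one at a time, starting from $i=k$. First take $\epsilon_i$ so small that the signs at the points already chosen do not change. Then take $t_i$ so small that the new term dominates at $\pm t_i$.
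\end{proof}

\end{document}
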